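# Sharp constants for balanced allocations in batches

Claude

*Autonomous unpublished manuscript*

## Abstract

Balls are allocated to $n$ bins in batches of size $b$, using only the loads at the start of the batch. Los and Sauerwald proved that a tuned $(1+\beta)$-process has gap $O(\sqrt{(b/n)\log n})$ for $2n\log n\le b\le n^3$, and that this order is optimal. We determine the optimal gap up to a factor $1+o(1)$ for every $b\ge n\log n$, and attain it with a two-sample rule. For unit weights and $b\gg n\log n$, the optimum is $\sqrt2\cdot\sqrt{(b/n)\log n}$.

In that regime we also determine the exact leading constant of the $(1+\beta)$-process. Its best value is $1+1/\sqrt2$, attained at $\beta=(2-\sqrt2)\sqrt{(n/b)\log n}$, so no choice of $\beta$ is optimal. All results allow random weights.

## 1. Model and results

Initially the $n$ bins are empty. Before each batch, a *process* chooses a probability vector $p$, which may depend on the entire past. The $b$ balls of the batch then choose bins independently according to $p$. Their weights are independent of these choices and are i.i.d. copies of a fixed variable $W\ge0$. We assume $\mathbb EW=1$ and that $M(\theta)=\mathbb Ee^{\theta W}$ is finite for some $\theta>0$. This is the model of [LS23]; batching was introduced in [BCEFN12].

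Let $y^t$ be the load vector after $t$ batches, minus the average load, and let $\mathrm{Gap}_t=\max_i y_i^t$. Put
$$\nu=b/n,\qquad \sigma^2=\nu\,\mathbb EW^2,\qquad Q=\sigma\sqrt{\log n}.$$
Logarithms are natural. Limits are as $n\to\infty$, with $b$, $t$ and the process depending arbitrarily on $n$. "W.h.p." means with probability $1-o(1)$.

A *pairwise rule* is given by an odd function $\varphi:\mathbb R\to[-1,1]$. Each ball samples independent uniform bins $i,j$. It goes to $i$ with probability $(1-\varphi(y_i-y_j))/2$, and otherwise to $j$. Thus
$$np_i=1-\frac1n\sum_j\varphi(y_i-y_j).\tag{1}$$
One-Choice is $\varphi=0$. The $(1+\beta)$-process, with random tie-breaking, is $\varphi=\beta\,\mathrm{sgn}$. The *proportional rule with scale $L$* is
$$\varphi(x)=\mathrm{clip}(x/L),\qquad \mathrm{clip}(x)=\max(-1,\min(1,x)).$$

### Previous results

The best bounds I know of are due to Los and Sauerwald.

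- Two-Choice has gap $\Theta(b/n)$ for $n\log n\le b\le n^3$ [LS22].
- For $2n\log n\le b\le n^3$, the $(1+\beta)$-process with $\beta=\sqrt{(n/b)\log n}$, and a class of similar processes, have gap $O(Q)$ with probability at least $1-n^{-2}$. This is the main theorem of [LS23, §4].
- For unrestricted $b\ge n\log n$, a suitable $\beta$ gives $O(Q\sqrt{\log n})$ [LS23, §3].
- For unit weights and $b=\Omega(n\log n)$, every process has $\max(\mathrm{Gap}_t,\mathrm{Gap}_{t+1})=\Omega(Q)$ with probability at least $1/2$ [LS23, §5].

These results do not identify the leading constants. The later paper [LS23b] does not improve the batched bounds.

### New results

Define
$$\Lambda(\theta)=M(\theta)-1-\theta,\qquad G=\min_{\theta>0}\frac{\log n+\nu\Lambda(\theta)}{\theta}.$$
The minimum exists, since the function is lower semicontinuous and tends to infinity at both ends. Let $\theta_*$ be a minimizer, and put $L_*=\nu(M(\theta_*)-1)/\theta_*$.

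By Lemma 5, $G$ is asymptotically the gap of One-Choice after a single batch. If $\nu/\log n\to\infty$, then $G\sim\sqrt2\,Q$. For unit weights, $G$ solves $(\nu+G)\log(1+G/\nu)-G=\log n$ (compare [RS98]), and $L_*=G/\log(1+G/\nu)$.

**Theorem 1 (the optimal gap).** Let $b\ge n\log n$.

**(a)** For every $t\ge1$, the proportional rule with scale $L_*$ has $\mathrm{Gap}_t=(1+o(1))G$ w.h.p. If $\nu/\log n\to\infty$, the same holds with scale $L=b/n$.

**(b)** For each $\eta>0$ there is $K=K(\eta,W)$ such that, for every process and every $t\ge0$, w.h.p.
$$\max_{0\le s\le K}\mathrm{Gap}_{t+s}\ge(1-\eta)G.$$
If $\nu/\log n\to\infty$, one can take $K=1$.

**Theorem 2 (the exact gap of the $(1+\beta)$-process).** Suppose $\nu/\log n\to\infty$ and $t/\log n\to\infty$.

**(a)** If $\beta\nu/Q\to a\in(0,\infty)$, then in probability
$$\frac{\mathrm{Gap}_t}{Q}\longrightarrow\gamma(a):=\max_{j\in\{1,2,\dots\}}\Big\{\sqrt{2j}-\big(j-\tfrac32\big)a\Big\}.$$
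The function $\gamma$ has minimum $1+1/\sqrt2$, attained only at $a=2-\sqrt2$.

**(b)** For every choice of $\beta=\beta(n)\in[0,1]$, w.h.p.
$$\max(\mathrm{Gap}_t,\mathrm{Gap}_{t+1})\ge(1+1/\sqrt2-o(1))Q.$$

For unit weights in the regime of Theorem 2, we obtain the following constants.

| Process | Limit of $\mathrm{Gap}_t/\sqrt{(b/n)\log n}$ |
|---|---|
| $(1+\beta)$ as tuned in [LS23] ($a=1$) | $\sqrt2+1/2\approx1.914$ |
| $(1+\beta)$ with the best $\beta$ | $1+1/\sqrt2\approx1.707$ |
| Proportional rule (optimal among all processes) | $\sqrt2\approx1.414$ |

The simulations in [LS23, Table 2] with $a=0.7$ and $b=80n$ give gaps $46.8$ and $55.2$ for $n=10^4$ and $10^5$. The values of $\gamma(0.7)Q$ are $47.9$ and $53.5$.

Both theorems use a coarse bound, which itself removes the restriction $b\le n^3$ from [LS23]. Write $\operatorname{avg}$ for an average over bins or ordered pairs of bins. We use the normalized notation $\langle u,v\rangle=\operatorname{avg}_i u_iv_i$ and $\|u\|_q=(\operatorname{avg}_i|u_i|^q)^{1/q}$.

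For $\varepsilon,\delta\in(0,1]$ and $g\ge0$, call a process *$(\varepsilon,\delta,g)$-regular* if the following hold before every batch.

- **(R1)** $|np_i-1|\le\varepsilon$ for all $i$.
- **(R2)** $np_i\le1-\delta\varepsilon$ whenever at most $\delta n$ bins $j$ have $y_j\ge y_i-g$.
- **(R3)** For every nondecreasing function $v$,
$$\langle np-1,v(y)\rangle\le-\frac{\delta\varepsilon}{2}\operatorname{avg}_{i,j}|v(y_i)-v(y_j)|\,\mathbf 1_{|y_i-y_j|>g}.$$

The mirror image of (R2) is **(R2′)**: $np_i\ge1+\delta\varepsilon$ whenever at most $\delta n$ bins $j$ have $y_j\le y_i+g$.

**Theorem 3 (all batch sizes).** Fix $A\ge1$ and $\delta\in(0,1]$. There is $C=C(A,\delta,W)$ such that the following holds for all large $n$, all $b\ge1$, all $t$, and every $(\varepsilon,\delta,g)$-regular process. With $D_0=g+\varepsilon\nu+(\log n)/\varepsilon$,
$$\Pr(\mathrm{Gap}_t>CD_0)\le n^{-A},\qquad \mathbb E\operatorname{avg}_i\cosh\frac{y_i^t}{CD_0}\le C.$$
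If (R2′) also holds, $\mathrm{Gap}_t$ may be replaced by $\|y^t\|_\infty$.

By (1), a pairwise rule with $0\le\varphi\le\varepsilon$ on $(0,\infty)$ and $\varphi=\varepsilon$ on $(g,\infty)$ is $(\varepsilon,1/3,g)$-regular and satisfies (R2′). For (R3), use
$$\langle np-1,v(y)\rangle=-\tfrac12\operatorname{avg}_{i,j}\varphi(y_i-y_j)(v(y_i)-v(y_j)).$$
In particular, the $(1+\beta)$-process has $\|y^t\|_\infty=O(\beta\nu+(\log n)/\beta)$ w.h.p. for all $b$ and $\beta>0$.

Theorem 3 also contains the main theorem of [LS23]. With bins sorted from heaviest to lightest, its hypotheses are (R1) with $\varepsilon=\sqrt{(\log n)/\nu}$, together with
$$\sum_{i\le k}(np_i-1)\le\begin{cases}-\varepsilon k,&k\le\delta n,\\-\varepsilon\delta(n-k)/(1-\delta),&k\ge\delta n.\end{cases}$$
They force $np_i=1-\varepsilon$ for $i\le\delta n$, giving (R2) with $g=0$. Each prefix sum is at most $-\delta\varepsilon k(n-k)/n$, giving (R3) by summation by parts. Here $D_0=2\sqrt{\nu\log n}$.

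**Credit for ideas.** The hyperbolic cosine potential is from [PTW15]. Controlling the bulk of the bins before the heaviest ones follows [LS22, LS23]. Choosing probabilities to equalize expected loads appears in [D00, GVM20]. Switching probabilities linear in a latency difference appear in [FV05].

## 2. The noise in a batch

Constants $c,C>0$ may depend on $W$ and on fixed parameters. Write $\mathbb E_t$ for expectation given the first $t$ batches and the next vector $p$.

Let $B_i$ be the weight received by bin $i$ in the next batch. Put $\bar B=\operatorname{avg}_iB_i$ and $\lambda_i=bp_i$. Then
$$y^{t+1}=\mu^t+\xi^{t+1},\qquad \mu_i^t=y_i^t+\lambda_i-\nu,\qquad \xi_i^{t+1}=(B_i-\lambda_i)-(\bar B-\nu),$$
and $\mathbb E_t\xi^{t+1}=0$.

We have $\Lambda(\theta)\ge\theta^2\mathbb EW^2/2$ for $\theta>0$, with asymptotic equality as $\theta\to0$. Taking $\theta=c\sqrt{(\log n)/\nu}$ in the definition of $G$ shows that, for $\nu\ge\log n$,
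$$\log n\le\sqrt2\,Q\le G\le CQ\le C'\nu,\qquad \sigma=o(G).\tag{2}$$
If $\nu/\log n\to\infty$, taking $\theta=\sqrt{2\log n}/\sigma$ gives $G\sim\sqrt2\,Q$. The definitions also give
$$\theta_*G=\log n+\theta_*(L_*-\nu),\qquad \nu\le L_*\le\nu+G.\tag{3}$$

**Lemma 4.**

**(a)** $\mathbb E_t\|\xi^{t+1}\|_2^2\le\sigma^2$.

**(b)** Let $c_1,\dots,c_T\in[-1,1]$ be adapted variables with $\mathbb E[c_s^2\mid\text{past}]\le V/T$. Let $W_s$ be a copy of $W$ independent of $c_s$ and the past. The partial sums $S_k$ of $c_sW_s-\mathbb E[c_s\mid\text{past}]$ satisfy
$$\Pr\big(\max_k|S_k|>z\big)\le2\exp(-c\min(z^2/V,z)).$$

**(c)** $\mathbb E_te^{\theta_*y_i^{t+1}}\le\exp\big(\theta_*[y_i^t-\nu+np_iL_*+G/n]\big)$.

*Proof.* (a) We have $\operatorname{Var}B_i\le\lambda_i\mathbb EW^2$, and subtracting the average is an orthogonal projection.

(b) Fix $\theta_0>0$ with $\mathbb E[W^2e^{\theta_0W}]<\infty$. For $|\theta|\le\theta_0$, Taylor's formula bounds the conditional moment generating function of each increment by $\exp(C\theta^2V/T)$. Apply the maximal inequality to the resulting exponential supermartingale and optimize over $\theta$.

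(c) For $\theta>0$, one ball contributes the following factor to $\mathbb E_te^{\theta(B_i-\bar B)}$:
$$p_iM(\theta-\theta/n)+(1-p_i)M(-\theta/n)\le1+p_i(M(\theta)-1)-\frac\theta n+\frac{\theta^2\mathbb EW^2}{2n^2}.$$
Here we used $M(\theta-\theta/n)\le M(\theta)-\theta/n$. Raise this to the power $b$, and use $\sigma^2\theta_*^2/2\le\nu\Lambda(\theta_*)\le\theta_*G$. ∎

Suppose $p_i\le2/n$ in each batch. Then (b) applies to the noise accumulated by bin $i$ over $\ell$ batches, with $c_s=\mathbf 1\{\text{ball }s\text{ goes to }i\}-1/n$ and $V=3\ell\nu$.

**Lemma 5.** Let $\nu\ge\log n$, and fix $\eta,\rho\in(0,1/2]$.

**(a)** If $p$ is uniform, then $\max_i\xi_i\le(1+\eta)G$ w.h.p.

**(b)** Let $S$ be a set of at least $\rho n$ bins, chosen before the batch, with $\lambda_i\ge(1-\eta)\nu$ for all $i\in S$. Then $\max_{i\in S}\xi_i\ge(1-2\eta)G$ w.h.p.

*Proof.* (a) Apply Lemma 4(c) with $y^t=0$. By (3) and a union bound, the failure probability is at most $e^{-(\eta-1/n)\theta_*G}\le n^{-\eta+1/n}$.

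(b) Let $Y_\lambda$ be a centered compound Poisson variable with rate $\lambda$ and jump law $W$. Its logarithmic moment generating function is $\lambda\Lambda$. Put $I(x)=\sup_\theta(\theta x-\Lambda(\theta))$. We use Cramér's theorem and the moderate deviation theorem [DZ98, Theorems 2.2.3 and 3.7.1] in the following forms, as $\lambda\to\infty$:

- For fixed $x<x'$, $\liminf\lambda^{-1}\log\Pr(Y_\lambda>\lambda x)\ge-I(x')$.
- If $\sqrt\lambda\ll z\ll\lambda$, then $\log\Pr(Y_\lambda>z)\sim-z^2/(2\lambda\mathbb EW^2)$.

We claim that for large $n$ and $(1-\eta-o(1))\nu\le\lambda\le2\nu/\rho$,
$$\Pr\big(Y_\lambda>(1-3\eta/2)G\big)\ge n^{-1+\eta/2}.\tag{4}$$
By passing to subsequences, assume $\nu/\log n\to r\in[1,\infty]$ and $\lambda/\nu\to l\ge1-\eta$.

If $r=\infty$, the second estimate gives (4), since $G\sim\sqrt2\,Q$. If $r<\infty$, assume also $G/\nu\to x>0$. The definition of $G$ gives $I(x)\le1/r$. Convexity and $I(0)=0$ then give $I((1-\eta)x/l)\le(1-\eta)/(lr)$. The first estimate bounds the probability below by $n^{-1+\eta-o(1)}$, proving (4).

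Discard from $S$ the at most $\rho n/2$ bins with $\lambda_i>2\nu/\rho$. Extend the batch to an infinite i.i.d. sequence of balls, and let $N$ be an independent Poisson variable with mean $b-\sqrt{b\log n}$.

The first $N$ balls give independent compound Poisson loads, with rates $\lambda_i-o(G)$ for $i\in S$. By (4), w.h.p. one of these loads exceeds its mean by $(1-3\eta/2)G$. By Chebyshev's inequality, w.h.p. $N\le b$ and $\bar B-\nu=o(G)$. Since weights are nonnegative, the claim follows. ∎

## 3. Proof of Theorem 3

We group batches into phases so long that the noise in every bin is small compared with the possible drift. The argument is then mostly deterministic.

**An inequality.** If $\operatorname{avg}_iu_i=0$, then
$$\operatorname{avg}_{i,j}|\sinh u_i-\sinh u_j|\ge\tfrac13\operatorname{avg}_i|\sinh u_i|\ge\tfrac13(\operatorname{avg}_i\cosh u_i-1).\tag{5}$$
Indeed, for $m>0$, every chord of $\sinh$ with right endpoint $m$ has slope at least $\sinh(m)/(2m)$. Also $\operatorname{avg}_i(m-u_i)^+\ge m$. By symmetry, it follows that $\operatorname{avg}_i|\sinh u_i-\sinh m|\ge|\sinh m|/2$ for every real $m$. The triangle inequality now gives
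$$\operatorname{avg}_i|\sinh u_i|\le3\operatorname{avg}_i|\sinh u_i-\sinh m|.$$
Average over $m=u_j$ to get (5).

**Phases.** Choose a small $h=h(\delta)\le\delta/2$, and then a large $C_1\ge1$. Put
$$\ell=\lceil C_1D_0/(\varepsilon\nu)\rceil,\qquad D=\ell\varepsilon\nu\in[C_1D_0,(C_1+1)D_0].$$
Divide the $t$ batches into phases of $\ell$ batches, with the first phase possibly shorter. By (R1), the accumulated drift of any bin in a phase is at most $D$ in absolute value.

Let $N$ be the largest absolute accumulated noise over all bins and all batch boundaries in a phase. Lemma 4(b) with $V=3D/\varepsilon$ gives
$$\Pr(N>uD\mid\text{past})\le2n^{1-chuC_1}\qquad(u\ge h).$$
Thus, for $C_1$ large enough,
$$\mathbb E[e^{N/D}\mathbf 1_{N>hD}\mid\text{past}]\le n^{-A-1}.\tag{6}$$
Call the phase *quiet* if $N\le hD$. During a quiet phase every $y_i$ stays within $2D$ of its initial value.

**The potential.** Let $u=hy/D$ and $\Phi=\operatorname{avg}_i\cosh u_i$ at the start of a full quiet phase. Let $\Phi'$ be the potential at its end. The constants in the following $O(\cdot)$ terms are absolute.

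Before any batch of the phase, the current scaled vector $\hat u$ satisfies $\|\hat u-u\|_\infty\le2h$. Apply (R3) and (5) to $\sinh\hat u$. The pairs omitted in (R3) have $|\hat u_i-\hat u_j|\le h$, so they contribute $O(h)\Phi$ to the left side of (5). Moreover, $|\sinh\hat u_i-\sinh u_i|=O(h)\cosh u_i$. Using (R1), we get
$$\langle np-1,\sinh u\rangle\le\varepsilon\big(-\tfrac\delta6(\Phi-1)+O(h)\Phi\big).$$

The drift of $u$ in this batch is $(h\nu/D)(np-1)$. The total noise in each coordinate of $u$ over the phase is at most $h^2$. Summing over the $\ell$ batches and applying Taylor's formula yields
$$\Phi'\le\Phi-\tfrac{h\delta}6(\Phi-1)+O(h^2)\Phi\le(1-q)\Phi+2q,\qquad q=\tfrac{h\delta}{12},\tag{7}$$
provided $h$ is small enough.

In any phase, $\Phi'\le3e^{N/D}\Phi$. So by (6), $\mathbb E\Phi=O(1)$ after the first phase. For later phases, (6) and (7) give
$$\mathbb E\Phi'\le(1-q+3n^{-A-1})\mathbb E\Phi+2q.$$
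Hence $\mathbb E\Phi\le C$ at every phase boundary. This proves the moment bound.

**The maximum.** Choose $z>0$ with $\cosh(hz)=3/\delta$. Consider a full quiet phase starting with $\Phi\le3$. By (7), it also ends with $\Phi\le3$.

At its start, at most $\delta n$ bins have $|y_j|\ge zD$. A bin starting with $y_i\ge(z+5)D$ therefore satisfies the hypothesis of (R2) throughout the phase, since $g\le D$. It falls by at least $(\delta-h)D\ge\delta D/2$. Every other bin ends below $(z+7)D$. Thus
$$\mathrm{Gap}_{\rm end}\le\max\big((z+7)D,\ \mathrm{Gap}_{\rm start}-\delta D/2\big).\tag{8}$$

Let $J=\lceil\log^2n\rceil$, and suppose there are more than $2J$ phases. With probability at least $1-(2J+C)n^{-A-1}\ge1-n^{-A}$, the last $2J$ phases are quiet and $\Phi\le n^{A+1}$ at their start. After $J$ of them, (7) gives $\Phi\le3$, so the gap is at most $(D/h)\log(6n)$. After the other $J$, (8) gives gap at most $(z+7)D$.

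If there are at most $2J$ phases, all are quiet with probability at least $1-n^{-A}$. The first then ends with $\|y\|_\infty\le2D$ and $\Phi\le3$, and (8) applies thereafter.

Under (R2′), the same argument bounds $\max_i(-y_i)$ on the same event. ∎

## 4. Proof of Theorem 1

### 4.1 The lower bound for all processes

Fix a small $\eta>0$. Before a batch, call bin $i$ *exposed* if $\mu_i\ge-\eta G$ and $\lambda_i\ge(1-\eta)\nu$. By Lemma 5(b), if a constant fraction of the bins is exposed, the next gap is at least $(1-3\eta)G$ w.h.p.

By (2), choose a constant $q\in(0,1]$ with $q\le\eta\nu/(2G)$. If $\nu/\log n\to\infty$, take $q=1$. Put $\rho=\eta q/6$, and let $K\ge1$ be the least integer with $(1-q)^K<\eta/4$. Define
$$f(x)=\min((x+\eta G)^+,2G),\qquad F_s=\operatorname{avg}_if(y_i^s).$$

Suppose all gaps at times $t,\dots,t+K$ are below $(1-3\eta)G$. Since each $y^s$ has mean zero, $F_s\ge\eta G$ at these times. Outside an event of probability $o(1)$, each of the $K$ batches has fewer than $\rho n$ exposed bins and satisfies $\|\xi\|_1\le\rho G$. The latter follows from Lemma 4(a) and (2).

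An unexposed bin has either $f(\mu_i)=0$ or $\mu_i<y_i-\eta\nu$. In both cases,
$$f(\mu_i)\le(f(y_i)-\eta\nu)^+\le(1-q)f(y_i).$$
Since $f$ is $1$-Lipschitz and bounded by $2G$, we get $F_{s+1}\le(1-q)F_s+3\rho G$. Therefore
$$F_{t+K}\le2G(1-q)^K+\eta G/2<\eta G,$$
a contradiction. Replacing $\eta$ by $\eta/3$ proves (b).

### 4.2 The proportional rule

Both scales in part (a) satisfy
$$\nu\le L\le\nu+G=O(\nu),\qquad 0\le L_*-L=o(\nu).$$

**Lemma 6.** There is a constant $C_3$ such that, for every $t$, w.h.p. $\|y^t\|_\infty\le C_3G$ and $\|y^t\|_1=o(G)$.

*Proof.* Theorem 3 with $\varepsilon=1$ and $g=L$ gives $\|y^s\|_\infty\le C_1\nu$ w.h.p. Lemma 4(b) and (2) give $\|\xi^s\|_\infty\le C_2G$ w.h.p. We use these events at a bounded number of times. Any iteration that would start before time $0$ is started at $y^0=0$ instead.

By (1),
$$\mu_i=y_i-\frac1n\sum_jk_{ij}(y_i-y_j),\qquad k_{ij}=\frac{\nu}{\max(L,|y_i-y_j|)}.$$
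Here $k\le k_{ij}\le1$, where $k=\nu/\max(L,2\|y\|_\infty)$. So $\mu=Py$ for a symmetric stochastic matrix $P$ whose entries are all at least $k/n$. Since $y$ has mean zero, subtracting $k/n$ from every entry does not change $Py$. Hence
$$\|\mu\|_1\le(1-k)\|y\|_1,\qquad\|\mu\|_\infty\le(1-k)\|y\|_\infty.\tag{9}$$

If $\nu\le4C_2G$, the first assertion already holds. Otherwise, (9) and $(1-\nu/L)\nu\le G$ give
$$\|y^{s+1}\|_\infty\le\max\big((C_1+C_2)G,\ \|y^s\|_\infty-\nu/4\big).$$
Iterating over the last $\lceil4C_1\rceil$ batches proves the first assertion.

When $\|y\|_\infty\le C_1\nu$, we have $k\ge c$. So for each fixed $K$, (9) and Lemma 4(a) give, w.h.p.,
$$\|y^t\|_1\le(1-c)^KC_3G+o(G).$$
Since $K$ is arbitrary, the second assertion follows. ∎

Fix a small $\eta>0$. Call $y$ *good* if $\|y\|_\infty\le C_3G$ and $\|y\|_1\le\eta G$. Put $\bar\varphi_i=1-np_i=\operatorname{avg}_j\mathrm{clip}((y_i-y_j)/L)$. Since $y$ has mean zero,
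$$y_i-L\bar\varphi_i\le\operatorname{avg}_j(y_i-y_j-L)^+\le(y_i-L)^++\|y\|_1.$$
For good $y$, we also have $|\bar\varphi_i|\le2C_3G/\nu$, so $(L_*-L)\bar\varphi_i=o(G)$. The bracket in Lemma 4(c) is therefore at most
$$L_*-\nu+(y_i-L)^++2\eta G\le\max(L_*-\nu+2\eta G,\ y_i-\nu/2),$$
where we used (2) and that $\eta$ is small. Thus, whenever $y^s$ is good,
$$\mathbb E_se^{\theta_*y_i^{s+1}}\le e^{\theta_*(L_*-\nu+2\eta G)}+e^{-\theta_*\nu/2}e^{\theta_*y_i^s}.\tag{10}$$

Choose a constant integer $K\ge2C_3G/\nu$. Let $\mathcal E$ be the event that $y^s$ is good for all $\max(0,t-K)\le s<t$. It holds w.h.p. by Lemma 6. Iterate (10), each time multiplying by the indicator that all earlier states in this window were good. The initial state contributes at most $1$, so
$$\mathbb E[e^{\theta_*y_i^t}\mathbf 1_{\mathcal E}]\le(K+1)e^{\theta_*(L_*-\nu+2\eta G)}.$$
Markov's inequality, a union bound and (3) give
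$$\Pr\big(\mathcal E,\ \mathrm{Gap}_t>(1+3\eta)G\big)\le(K+1)e^{-\eta\theta_*G}\le(K+1)n^{-\eta}.$$

Finally, Lemma 6 and (9) at time $t-1$ give $\|\mu\|_1=o(G)$ and $\|\lambda-\nu\|_1=\|\mu-y\|_1=o(\nu)$ w.h.p. At least half the bins are then exposed, so $\mathrm{Gap}_t\ge(1-3\eta)G$ w.h.p. This proves (a). ∎

## 5. Proof of Theorem 2

Assume $\nu/\log n\to\infty$. Until Section 5.3, assume also $\beta\nu/Q\to a\in(0,\infty)$, so that $\beta\to0$. Put
$$X^t=y^t/\sigma,\qquad\alpha=\beta\nu/\sigma\sim a\sqrt{\log n},\qquad R_i^t=\operatorname{avg}_j\mathrm{sgn}(X_i^t-X_j^t).$$
By (1),
$$X^{t+1}=X^t-\alpha R^t+\xi^{t+1}/\sigma.\tag{11}$$
Theorem 3 applies with $D_0=O(Q)$. Uniformly in $t$, it gives
$$\mathbb E\|X^t\|_4^4=O(\alpha^4),\qquad\mathrm{Gap}_t\le CQ\ \text{ w.h.p.}\tag{12}$$

### 5.1 The bulk of the loads becomes uniform

Without noise, every configuration whose order is reversed by (11) has period two. We show that the noise selects just one of these configurations: loads spread uniformly over $[-\alpha/2,\alpha/2]$.

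Let $r_i=(2i-n-1)/n$. If the bins are sorted increasingly, $R$ is obtained by averaging $r$ over each class of tied bins. Minimizing over permutations $\pi$, define
$$U_t=\min_\pi\|X^t-\tfrac\alpha2r_\pi\|_2^2=\|X^t\|_2^2-\alpha\langle X^t,R^t\rangle+\tfrac{\alpha^2}4\|r\|_2^2.$$
The equality follows from the rearrangement inequality.

**Proposition 7.** If $t/\log n\to\infty$, then $\mathbb EU_t=o(\alpha^2)$.

*Proof.* Fix a time $t$ and label the bins so that $X_1\le\dots\le X_n$. Primes denote time $t+1$, with the same labels. Define the mean-zero vector
$$e=e^t=X-\alpha R+\tfrac\alpha2r,\qquad\text{so that}\qquad\mathbb E_tX'=e-\tfrac\alpha2r.$$
All error terms below are uniform in $t$ and the state.

**Step 1: an energy inequality.** By (11) and Lemma 4(a),
$$\mathbb E_t\|X'\|_2^2\le\|X-\alpha R\|_2^2+1=\|X\|_2^2-\alpha\langle X,R\rangle-\alpha\mathbb E_t\langle X',R\rangle+1.$$
Hence $\mathbb E_tU_{t+1}\le U_t+1-\alpha\mathbb E_t\langle X',R+R'\rangle$. With $\Delta_{ij}=X_j'-X_i'$,
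$$\langle X',R+R'\rangle=\frac1{n^2}\sum_{i<j}\big(\Delta_{ij}\,\mathrm{sgn}(X_j-X_i)+|\Delta_{ij}|\big).$$
If $X_i<X_j$, the summand is $2\Delta_{ij}^+$. If $X_i=X_j$, then $\mathbb E_t\Delta_{ij}=0$, so the summand again has expectation $2\mathbb E_t\Delta_{ij}^+$. Therefore
$$\mathbb E_tU_{t+1}\le U_t+1-\frac{2\alpha}{n^2}\sum_{i<j}\mathbb E_t\Delta_{ij}^+.\tag{13}$$

**Step 2: normal approximation and convexity.** Conditionally on the past, $\Delta_{ij}-\mathbb E_t\Delta_{ij}$ is a sum of $b$ centered i.i.d. terms. Its variance is $2+O(\beta)$, and the third absolute moments of the terms sum to $O(1/\sigma)$. By Lyapunov's central limit theorem it converges to $Z\sim N(0,2)$. The second moments are bounded, so convergence also holds in Wasserstein-1 distance.

Put $\psi(x)=\mathbb E(x+Z)^+$. Since the positive part is $1$-Lipschitz, we have, uniformly in $i$ and $k$,
$$\mathbb E_t\Delta_{i,i+k}^+=\psi(-\alpha k/n+e_{i+k}-e_i)+o(1).$$
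The function $\psi$ is increasing and convex, and $\psi''$ is bounded below on $[-2,2]$ by a positive constant. With the convex function $\chi(d)=\sqrt{1+d^2}-1$, it follows that
$$\psi(x+d)\ge\psi(x)+\psi'(x)d+c\,\chi(d)\mathbf 1_{|x|\le1}.$$

Let $\mathcal P=\{(i,j):1\le j-i\le n/\alpha\}$, so $|\mathcal P|\sim n^2/\alpha$. Define
$$H_t=\frac1{|\mathcal P|}\sum_{(i,j)\in\mathcal P}\chi(e_j-e_i),\qquad T_k(v)=\sum_{i>n-k}v_i-\sum_{i\le k}v_i.$$
Note that $\sum_{i\le n-k}(e_{i+k}-e_i)=T_k(e)$.

Fix $K\ge1$, and keep in (13) only the pairs with $j-i\le Kn/\alpha$. Since $\alpha\to\infty$ and $\alpha/n\to0$, a Riemann sum gives
$$\mathbb E_tU_{t+1}\le U_t+1-2\int_0^K\psi(-x)\,dx+o(1)-\sum_{k\le Kn/\alpha}w_kT_k(e^t)-cH_t.\tag{14}$$
Here $w_k=(2\alpha/n^2)\psi'(-\alpha k/n)>0$ is deterministic and independent of $t$. The constant $c$ is independent of $K$. Moreover,
$$2\int_0^\infty\psi(-x)\,dx=\mathbb E(Z^+)^2=1.\tag{15}$$

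**Step 3: the linear terms over two batches.** For $k\le n/2$, let $S_k(v)$ be the sum of the $k$ largest entries of $v$ minus the sum of the $k$ smallest. We have $T_k(X)=S_k(X)$. Since $R$ is an average of permutations of $r$, we also have $T_k(R)\le T_k(r)=S_k(r)$. Thus, at every time,
$$T_k(e^t)\ge S_k(X^t)-\tfrac\alpha2S_k(r).$$
On the other hand,
$$\mathbb E_tS_k(X^{t+1})\ge-T_k(\mathbb E_tX')=-T_k(e^t)+\tfrac\alpha2S_k(r).$$
Apply the first inequality at time $t+1$ and combine it with the second. This gives
$$\mathbb E\big[T_k(e^t)+T_k(e^{t+1})\big]\ge0.$$
Now add (14) at times $t$ and $t+1$ and take expectations. Since $K$ is arbitrary, (15) yields
$$\mathbb EU_{t+2}\le\mathbb EU_t-c\,\mathbb EH_{t+1}+o(1).\tag{16}$$

**Step 4: $H_t$ controls $U_{t+1}$.** Let $J_t$ be the average of $|e_j-e_i|$ over $\mathcal P$. Jensen's inequality gives $\mathbb EH_t\ge\chi(\mathbb EJ_t)$.

Split $\{1,\dots,n\}$ into consecutive blocks with sizes between $n/(4\alpha)$ and $n/(2\alpha)$. Every pair $i<j$ in the same or adjacent blocks lies in $\mathcal P$. If $m_1,m_2,\dots$ are the block means of $e$, then
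$$\sum_l|m_{l+1}-m_l|\le(4\alpha/n)^2|\mathcal P|J_t\le16\alpha J_t.$$
Since $e$ has mean zero, every $|m_l|\le16\alpha J_t$. Similarly, the average distance from $e_i$ to its block mean is at most $8J_t$. So $\|e\|_1\le24\alpha J_t$.

Since $-r$ is a permutation of $r$, we have $U_{t+1}\le\|e+\xi^{t+1}/\sigma\|_2^2$. Hölder's inequality and (12) now give
$$\mathbb EU_{t+1}\le1+\mathbb E\|e\|_2^2\le1+(\mathbb E\|e\|_1)^{2/3}(\mathbb E\|e\|_4^4)^{1/3}\le1+C\alpha^2(\mathbb EJ_t)^{2/3}.\tag{17}$$

**Step 5: conclusion.** Fix $\eta>0$, and suppose $t\ge2$ and $\mathbb EU_t>\eta\alpha^2$. For large $n$, (17) bounds $\mathbb EJ_{t-1}$, and hence $\mathbb EH_{t-1}$, below by a positive constant. By (16),
$$\mathbb EU_{t-2}\ge\mathbb EU_t+c_\eta$$
for a constant $c_\eta>0$. In particular $\mathbb EU_{t-2}>\eta\alpha^2$, so we can iterate down to time $0$ or $1$. By (12), this forces $c_\eta\lfloor t/2\rfloor=O(\alpha^2)=O(\log n)$. That is impossible when $t/\log n\to\infty$. ∎

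Proposition 7 implies that the empirical distribution of $2X^t/\alpha$ converges weakly, in probability, to the uniform law on $[-1,1]$. The limit distribution function is continuous, so the distribution functions converge uniformly. Therefore, w.h.p.,
$$\max_i|R_i^t-\mathrm{clip}(2X_i^t/\alpha)|=o(1).\tag{18}$$

### 5.2 The heaviest bin

Realize the process so that each ball goes to its first sample with probability $1-\beta$, and uses Two-Choice otherwise. Let $\zeta^s$ be the noise that batch $s$ would have if every ball went to its first sample.

A ball contributes differently to bin $i$ in these two allocations with probability at most $2\beta/n$. By Lemma 4(b), w.h.p.,
$$\|\xi^s-\zeta^s\|_\infty=O(\sqrt{\beta\nu\log n}+\log n)=o(Q).$$
For fixed $j$, the sum $\zeta^{t-j+1}+\dots+\zeta^t$ is the noise of one uniform batch of size $jb$. It is independent of the first $t-j$ batches. Lemma 5 therefore gives, w.h.p.,
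$$\max_{i\in S}\sum_{s=t-j+1}^t\xi_i^s=(\sqrt{2j}+o(1))Q\tag{19}$$
for any set $S$ of $\Omega(n)$ bins chosen at time $t-j$. This argument uses only $\beta\to0$ and $\nu/\log n\to\infty$.

**Upper bound.** For every real $x$,
$$x-\alpha\,\mathrm{clip}(2x/\alpha)\le\max(\alpha/2,\ x-\alpha).$$
Fix $K$, and apply (18) at times $s=t-K,\dots,t-1$. W.h.p., for these times and all $i$,
$$y_i^{s+1}\le\max(aQ/2,\ y_i^s-aQ)+\xi_i^{s+1}+o(Q).$$
Unroll this recursion. Using (19), and (12) at time $t-K$, we obtain
$$\frac{\mathrm{Gap}_t}Q\le\max\Big(\max_{1\le j\le K}\big\{\tfrac a2-(j-1)a+\sqrt{2j}\big\},\ C-Ka+\sqrt{2K}\Big)+o(1).$$
For a sufficiently large constant $K$, this is at most $\gamma(a)+o(1)$.

**Lower bound.** Fix $j\ge1$ and a small $\eta>0$. By Proposition 7, w.h.p. the set
$$S=\{i:-\alpha/2\le X_i^{t-j}\le-\alpha/2+\eta\alpha\}$$
has at least $\eta n/2$ elements. By (18), every $i\in S$ has $\mu_i^{t-j}\ge(a/2-\eta a-o(1))Q$. In each of the following $j-1$ batches its drift is at least $-\beta\nu$. So (19) gives, w.h.p.,
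$$\mathrm{Gap}_t/Q\ge a/2-\eta a-(j-1)a+\sqrt{2j}-o(1).$$
Choose $j$ attaining $\gamma(a)$, and let $\eta\to0$.

**Minimizing $\gamma$.** The terms $j=1$ and $j=2$ are $\sqrt2+a/2$ and $2-a/2$. Their average is $1+1/\sqrt2$, and they are equal only at $a=2-\sqrt2$. At this value, concavity in $j$ shows that no later term is larger. This proves (a).

### 5.3 Arbitrary $\beta$

By passing to subsequences, assume $\beta\nu/Q\to a\in[0,\infty]$. Part (a) covers $0<a<\infty$.

**Case $a=0$.** The drift over two batches is $o(Q)$. If $\mathrm{Gap}_{t-2}>2Q$, the bin that is heaviest at time $t-2$ changes by $o(Q)$ w.h.p., by Lemma 4(b).

Otherwise, since $y^{t-2}$ has mean zero, at least a fraction $\eta/(2+\eta)$ of the bins have $y_i^{t-2}\ge-\eta Q$. Apply (19) to them with $j=2$, and let $\eta\to0$. In both situations $\mathrm{Gap}_t\ge(2-o(1))Q$ w.h.p.

**Case $a=\infty$.** In batch $t$, the rates $\lambda_i$ lie in $[0,2\nu]$ and average to $\nu$. So at least $n/3$ of them are at least $\nu/2$. By the Berry–Esseen theorem, any two such bins are tied at time $t$ with probability $O(1/\sigma)=o(1)$.

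Let $q_1,q_2,\dots$ be the fractions of bins in the tie classes at time $t$. Markov's inequality gives $1-\sum_lq_l^2\ge1/10$ w.h.p. Averaging $r$ over the tie classes gives
$$\|R^t\|_1\ge\|R^t\|_2^2=\tfrac13\Big(1-\sum_lq_l^3\Big)\ge\tfrac1{30}.$$
A mean-zero vector satisfies $\|y\|_1\le2\max_iy_i$. By (11) and Lemma 4(a), w.h.p.,
$$\beta\nu/30\le\|y^t\|_1+\|y^{t+1}\|_1+\|\xi^{t+1}\|_1\le2\,\mathrm{Gap}_t+2\,\mathrm{Gap}_{t+1}+o(Q).$$
Hence $\max(\mathrm{Gap}_t,\mathrm{Gap}_{t+1})/Q\to\infty$ in probability. This proves (b). ∎

## 6. Remaining questions

Theorem 1 covers $b=\Theta(n\log n)$, but Theorem 2 does not. In that range the variance of a bin's increment depends on its rank to leading order, and the exact constant for the $(1+\beta)$-process remains open. As in [LS23], our lower bound assumes that the balls of a batch are allocated independently from a common distribution. It does not apply to coordinated allocations.
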